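\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vol}{\mathrm{vol}}
\def\mn{\medskip\noindent}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}

\begin{document}
\title{A contact process with mutations on random trees and networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the contact process with mutations, a pathogen gives birth on each vacant neighboring site at rate $\lambda$, the newborn founds a new type with probability $r$, and each type is killed as a whole at rate $1$. The case $r=1$ is the basic contact process. We show that for every $0<r<1$ the dependence on the underlying network is of a different nature. On a Galton--Watson tree with offspring variable $D$, the epidemic threshold is positive if $D^{1/3}/\log (2+D)$ has all exponential moments, and zero if it has none. For the basic contact process the deciding variable is $D$ itself. Survival is not monotone in $\lambda$, and there are Galton--Watson trees on which survival and extinction alternate infinitely often as $\lambda\downarrow0$. On finite graphs with conductance bounded below, which include standard scale-free networks, the mean extinction time is at most polynomial in the size of the graph for every $\lambda$.
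\end{abstract}

\footnote{{\it Key words and phrases}: mutation, immune system, contact process, Galton--Watson tree, epidemic threshold, extinction time}
\footnote{{\it 2020 Mathematics Subject Classification}: 60K35, 60J80, 92D30}

\section{Introduction}

Schinazi and Schweinsberg (2008) proposed the following model for a pathogen that evades the immune system by mutating. Each site of a graph is vacant or holds one pathogen, and each pathogen has a type. A pathogen gives birth on each vacant neighbor at rate $\lambda$. The newborn inherits the type of its parent with probability $1-r$, and otherwise founds a type never seen before. Each type is recognized at rate $1$, independently of the others, and at that moment all of its members die. When $r=1$ the occupied sites form the basic contact process.

Schinazi and Schweinsberg studied this model on $\Z^d$. Liggett, Schinazi and Schweinsberg (2008) studied it on homogeneous trees, and proved that on any graph it dies out whenever the basic contact process does. Lopes and Rold\'an-Correa (2025) treated a variant, also on homogeneous trees. Liggett, Schinazi and Schweinsberg pointed out that the model also describes a computer virus whose copies are all removed once it is detected, and they raised the question of how the topology of a network affects its spread. They also observed that the usual monotonicity properties of the contact process fail or are hard to establish.

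For the basic contact process the role of the topology is well understood. Good expansion lets the infection last exponentially long once $\lambda$ is large enough (Ganesh et al.\ (2005)). Vertices of high degree make the epidemic threshold vanish on scale-free networks (Berger et al.\ (2005), Chatterjee and Durrett (2009), Mountford et al.\ (2016)). On a Galton--Watson tree the threshold is positive if and only if the offspring distribution has an exponential moment. Huang and Durrett (2020) proved that this condition is necessary, and Bhamidi et al.\ (2021) proved that it is sufficient. By the comparison just mentioned, it remains sufficient when $r<1$.

We show that this picture changes as soon as $r<1$. The reason is that a type never gives up a site while it lives. A long-lived type therefore displaces the other types around it, and its death then clears the whole region. This happens sooner when the pathogens reproduce quickly or the network is well connected. We find the degree tail at which the threshold vanishes, show that increasing $\lambda$ can turn survival into extinction, and show that good expansion forces extinction in polynomial time. The results are stated in Section 2. Section 3 treats general graphs, and Sections 4 and 5 treat extinction and survival on trees.

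\section{Phase transitions}

Let $\T$ be a Galton--Watson tree whose offspring variable $D$ has mean $\mu\in(1,\infty)$, and start with one pathogen at the root. First passage balls in $\T$ have finite expected size, so the process does not explode. We say that the pathogens \emph{survive} if, for almost every infinite realization of $\T$, there is a positive probability that pathogens are present at all times. They \emph{die out} if this probability is zero for almost every $\T$. Put
$$g(k)=\frac{k^{1/3}}{\log(2+k)}.$$

\begin{Theo}
Fix $0<r<1$.
\begin{enumerate}
\item If $Ee^{cg(D)}<\infty$ for all $c>0$, then the pathogens die out for all sufficiently small $\lambda$.
\item If $Ee^{cg(D)}=\infty$ for all $c>0$, then they survive for some arbitrarily small values of $\lambda$. If $\log P(D\ge k)=o(g(k))$, then they survive for all sufficiently small $\lambda>0$.
\end{enumerate}
\end{Theo}

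\noindent The two parts are proved in Sections 4 and 5. For tails $P(D\geq k)=\exp(-k^b)$, the threshold vanishes exactly when $b<1/3$. For the basic contact process it vanishes exactly when $b<1$. Theorem 1 leaves open only the borderline case in which $g(D)$ has some exponential moments but not all.

Here is a heuristic explanation of $g$. Let $\lambda$ be small, and suppose that the type at a vertex of degree $k$ lives for time $t$, which has probability $e^{-t}$. Only a fraction $e^{-\lambda(1-r)t}$ of the neighbors escape this type. When it dies, the chance that the vertex is not reinfected is about $\exp(-r\lambda^2ke^{-\lambda(1-r)t})$. Optimizing over $t$, the logarithm of the time for which the vertex sustains the infection is of order $\lambda^2k$ when $k\ll\lambda^{-3}$, and of order $\lambda^{-1}\log(\lambda^3k)$ when $k\gg\lambda^{-3}$. It is largest when $\lambda$ is of order $k^{-1/3}$. The infection then has time to travel a distance of order $g(k)$.

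The heuristic suggests that slow pathogens can persist where faster ones cannot. This is indeed the case.

\begin{Theo}
Fix $0<r<1$. Each of the following occurs for a suitable offspring distribution.
\begin{enumerate}
\item $D$ takes only two values, and there are $\lambda<\lambda'$ such that the pathogens survive at $\lambda$ and die out at $\lambda'$.
\item The pathogens survive for all sufficiently small $\lambda>0$, but die out at some $\lambda'>0$.
\item There are $\lambda_1'>\lambda_1>\lambda_2'>\lambda_2>\cdots>0$ such that the pathogens survive at every $\lambda_n$ and die out at every $\lambda_n'$.
\end{enumerate}
\end{Theo}

\noindent Thus there need not be a single critical birth rate, even on a tree of bounded degree. Theorem 2 is proved at the end of Section 5. It concerns monotonicity in $\lambda$. We do not settle the question of monotonicity in $r$, posed in Remark 7 of Liggett, Schinazi and Schweinsberg (2008).

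We now turn to finite networks. Let $S$ be a finite connected graph with at least two vertices. Multiple edges are allowed, with births at rate $\lambda$ along each. Write $\vol(B)$ for the sum of the degrees in a set $B$, let $\partial B$ be the set of edges leaving $B$, and put $V=\vol(S)$. The conductance of $S$ is
$$\Phi=\min\{|\partial B|/\vol(B):0<\vol(B)\le V/2\}.$$

\begin{Theo}
Let $\lambda>0$ and $r<1$, and put $\gamma=(1-r)(1-e^{-\lambda})/2$. From any initial configuration on $S$, the extinction time $\tau$ satisfies
$$E\tau\le V^{32/(\gamma\Phi)}.$$
\end{Theo}

\noindent No bound on the degrees is assumed, and the exponent stays bounded as $\lambda\to\infty$. So the mean extinction time is at most polynomial on expanders. The same holds on preferential attachment graphs with at least two edges per new vertex, whose conductance is bounded below with high probability (Mihail et al.\ (2006)). For comparison, temporary immunity makes the survival time polynomial on a star, but it can still be exponential on an expander (Friedrich et al.\ (2024)).

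\section{Takeover by a single type}

Call a type \emph{protected} if its death is suppressed. Given the remaining lifetime $\zeta$ of a type, the process up to time $\zeta$ evolves as if that type were protected.

\begin{Lemma}\label{take}
Let $a$ be a protected type and let $x$ be a site of degree $\Delta$. Suppose that at time $0$ at least $k$ of the edges at $x$ lead to sites of type $a$. Then $x$ has type $a$ at time $2$ with probability at least $\gamma k/\Delta$.
\end{Lemma}

\begin{proof}
If $x$ holds another type, it is vacated before time $1$ with probability $1-e^{-1}>1/2$. While $x$ is vacant, births on $x$ occur at rate at most $\lambda\Delta$, and births of type $a$ occur at rate at least $\lambda(1-r)k$. So the next birth on $x$ has type $a$ and comes within one unit of time with probability at least
$$\int_0^1\lambda(1-r)ke^{-\lambda\Delta s}\,ds\ge(1-r)(1-e^{-\lambda})\,k/\Delta .\qedhere$$
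\end{proof}

By the lemma, a protected type spreads at least like a rumor under the pull protocol, for which conductance bounds are standard; see Giakkoupis (2011).

\begin{proof}[Proof of Theorem 3]
Protect one of the types present, and let $B_s$ be the set that it occupies at time $2s$, for $s=0,1,\dots$. Put $\beta=\gamma\Phi\le1/2$. By Lemma \ref{take}, given the past up to time $2s$, the expected value of $\vol(B_{s+1})-\vol(B_s)$ is at least
$$\gamma|\partial B_s|\ge\beta\min\{\vol(B_s),V-\vol(B_s)\}.$$
Let $\sigma$ be the first $s$ with $\vol(B_s)>V/2$, and let $N=\lceil2\beta^{-1}\log(2V)\rceil$, so that $(1+\beta)^N\ge2V$. Up to time $\sigma$, the sequence $(1+\beta)^{-s}\vol(B_s)$ is a submartingale. Hence $1\le VP(\sigma\le N)+1/2$.

After time $\sigma$, the mean of $V-\vol(B_s)$ shrinks by a factor $1-\beta$ at each step. So $B_{\sigma+N}=S$ with conditional probability at least $1/2$. It follows that $P(B_{2N}=S)\ge1/(4V)$.

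Without protection, the chosen type dies during $[4N,4N+1]$ with probability at least $e^{-4N}/2$. So from any configuration the process is extinct at time $4N+1$ with probability at least $e^{-4N}/(8V)$, and
$$E\tau\le8V(4N+1)e^{4N}\le V^4e^{6N}.$$
Since $N\le5\beta^{-1}\log V$ and $4\le2/\beta$, the result follows.
\end{proof}

\section{Proof of Theorem 1.1}

We prove a quantitative criterion, which is also needed for Theorem 2. Put
$$w(k)=\min\{k^{1/3},(k/\lambda)^{1/4}\}.$$

\begin{Theo}\label{crit}
Let $r<1$ and $K\ge1$. There are $C_0,\lambda_0>0$, depending only on $r$ and $K$, such that the pathogens die out whenever $\lambda\le\lambda_0$ and
\begin{equation}\label{hyp}
E\bigg[(1+D)^9\exp\bigg(\frac{C_0\,w(D)}{\log(1/\lambda)}\bigg)\bigg]\le K.
\end{equation}
\end{Theo}

Like Bhamidi et al.\ (2021), we use a recursion over subtrees. Their recursion rests on monotonicity, which is not available here. We use instead the fact that each type occupies a connected set. Consequently, while a vertex $v$ is vacant or is held by a protected type, every unprotected type lies in a single component of the tree with $v$ removed. These components then evolve independently until the state of $v$ changes. All configurations in this section have connected types, and $\lambda\le1$.

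Consider a finite rooted tree. Let $T_v$ be the subtree consisting of $v$ and its descendants, and let $D_v$ be the number of children of $v$. Sums and products over $c$ run over these children. For the process on $T_v$ alone, let $O_v$ be the total time for which $v$ is occupied, and put
$$q_v=\max\,\big(1-Ee^{-\lambda O_v}\big)<1,$$
where the maximum is over initial configurations on $T_v$. This bounds the probability that $T_v$, left to itself, ever gives birth on a vacant parent of $v$.

We also need a version of $q_v$ for a subtree that has been exposed to a single type. Attach a parent to $v$ and occupy it with a protected type $a$, which may also hold sites of $T_v$. Run the process for time $t$, then remove the parent and all pathogens of type $a$. Let $q_v(t)$ be the maximum of $1-Ee^{-\lambda O_v}$ over initial configurations, where $O_v$ is now counted from time $t$ on. By the Markov property, $q_v(t)$ is nonincreasing in $t$, and $q_v(t)\le q_v$. Finally, put
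$$\psi(t)=\min\{1,(\lambda t)^{-3}\}.$$

\begin{Lemma}\label{rec}
There is a constant $C=C(r)\ge1$ such that for all $v$ and $t\ge0$,
\begin{align}
\frac{q_v}{1-q_v}&\le\lambda e^{2t}\prod_c\frac1{1-q_c(t)},\label{rec1}\\
q_v(2t)&\le q_v\Big[C(1+D_v)^3\psi(t)\,b_v(t)+\sum_cq_c(t)\Big],\label{rec2}
\end{align}
where $b_v(t)=\min\{1,\ e^{-t}+\lambda(1+D_v)+\sum_cq_c\}$.
\end{Lemma}

\begin{proof}
By the strong Markov property, the minimum $1-q_v$ of $Ee^{-\lambda O_v}$ is attained at a configuration in which $v$ is occupied. Start from such a configuration, and let $\zeta$ be the lifetime of the type at $v$. Let $F$ be the event that $v$ is never occupied after time $\zeta$. Given $\zeta$, the subtrees $T_c$ evolve independently until $v$ is reoccupied, so $P(F\mid\zeta)\ge\prod_c(1-q_c(\zeta))$. Applying the strong Markov property at the time of reoccupation gives
$$1-q_v\ge E\big[e^{-\lambda\zeta}(1-q_v+q_v1_F)\big]\ge\frac{1-q_v}{1+\lambda}+q_v\frac{e^{-(1+\lambda)t}}{1+\lambda}\prod_c(1-q_c(t)).$$
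Rearranging gives (\ref{rec1}).

For (\ref{rec2}), consider the experiment defining $q_v(2t)$. Let $R$ be the event that $v$ is occupied at some time after the removal of $a$. By the strong Markov property, $1-Ee^{-\lambda O_v}\le q_vP(R)$.

If $v$ has type $a$ at time $t$, then each $T_c$ is exposed to $a$ for a further time $t$. The conditional probability of $R$ is then at most $\sum_cq_c(t)$.

Since $\gamma\ge(1-r)\lambda/4$, Lemma \ref{take} shows that $v$ fails to have type $a$ at time $t$ with probability at most
$$\Big(1-\frac{\gamma}{1+D_v}\Big)^{\lfloor t/2\rfloor}\le C(1+D_v)^3\psi(t).$$
Suppose that this happens. Pathogens of types other than $a$ arrive at $v$ at rate at most $\lambda(1+D_v)$ and die at rate $1$. So one of them is at $v$ at time $2t$ with conditional probability at most $e^{-t}+\lambda(1+D_v)$. If none is, then $v$ is vacant after the removal, and it is reoccupied with probability at most $\sum_cq_c$. Hence the conditional probability of $R$ is at most $b_v(t)$.
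\end{proof}

The next lemma turns these bounds on returns into a bound on spread.

\begin{Lemma}\label{path}
Start with one pathogen at the root $x_0$ of a finite tree, let $x_0,x_1,\dots,x_n$ be a self-avoiding path, and let $t_0,\dots,t_{n-1}\ge0$. Then
$$P(x_n\text{ is ever occupied})\le\prod_{i=0}^{n-1}\lambda H_i,\qquad H_i=e^{2t_i}\prod_{c\ne x_{i+1}}\frac1{1-q_c(t_i)},$$
where $c$ runs over the children of $x_i$ other than $x_{i+1}$.
\end{Lemma}

\begin{proof}
Reroot the tree at $x_n$. Let $\tilde q_i$ be the value of $q_{x_i}$ in the rerooted tree, and put $\tilde q_{-1}=0$. Until $x_{i+1}$ is first occupied, all pathogens lie in the rerooted subtree of $x_i$. Applying the strong Markov property at the successive hitting times of the $x_i$, we see that the probability in question is at most $\prod_{i<n}\tilde q_i$.

In the rerooted tree, the children of $x_i$ are $x_{i-1}$ (if $i\geq1$) and the vertices $c$ appearing in $H_i$. The subtrees of the latter are unchanged. So (\ref{rec1}) gives
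$$\tilde q_i\le\lambda H_i\,\frac{1-\tilde q_i}{1-\tilde q_{i-1}},$$
and the product of the fractions telescopes to $1-\tilde q_{n-1}\le1$.
\end{proof}

We now average over the tree. Put $\varphi(t)=\min\{t^{-2},\lambda^{-1}t^{-3}\}$, with $\varphi(0)=\infty$. The following facts are elementary:
\begin{gather*}
\psi(t)\le8\psi(2t),\qquad\varphi(t)\le8\varphi(2t),\qquad\lambda e^{-t}\le2\varphi(t),\\
\lambda^2\psi(t)\le\varphi(t)\ \text{ with equality for }t\ge1/\lambda,\qquad k\varphi(w(k))=w(k)\ \text{ for }k\ge1.
\end{gather*}
With $C$ as in Lemma \ref{rec}, define
$$C'=4C+7,\qquad A=700\,CK,\qquad\theta=\frac{2\log(16C'K)}{\log(1/\lambda)},\qquad\Lambda(k)=e^{(2+3A)\theta w(k)}.$$
Take $C_0=2(2+3A)\log(16C'K)$, so that (\ref{hyp}) reads $E[(1+D)^9\Lambda(D)]\le K$. From now on $\lambda$ is sufficiently small in terms of $r$ and $K$. In particular, $\theta\le1$. Call $v$ \emph{heavy} if $q_v>\sqrt\lambda$, and put $X_v=(1-q_v)^{-\theta}$.

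\begin{Lemma}\label{mom}
Assume (\ref{hyp}), and let $v$ be the root of the tree formed by generations $0,\dots,h$ of $\T$. For all $h\ge0$ and $t\ge0$,
\begin{align}
Eq_v&\le8\lambda,\label{m1}\\
Eq_v(t)&\le A\varphi(t),\label{m2}\\
E\big[X_v(\psi(t)+q_v(t));\ v\text{ heavy}\big]&\le\lambda^3\psi(t),\label{m3}\\
E(1-q_v(t))^{-\theta}&\le1+3\theta A\varphi(t).\label{m4}
\end{align}
\end{Lemma}

\begin{proof}
First note that (\ref{m2}) and (\ref{m3}) imply (\ref{m4}). Indeed, $(1-q_v(t))^{-\theta}-1$ is at most $2\theta q_v(t)$ if $v$ is not heavy, and is always at most $X_vq_v(t)$. Its mean is therefore at most $(2\theta A+\lambda)\varphi(t)$, and $\lambda\le\theta A$.

We prove (\ref{m1})--(\ref{m3}) by induction on $h$. Write $D$ for $D_v$. Given $D$, the subtrees $T_c$ are independent and identically distributed, and we assume that they satisfy the four bounds. When $h=0$ we have $D=0$, for which (\ref{hyp}) also holds, so the same argument starts the induction.

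By (\ref{m2}) and $A\lambda^2\le1$, we have $Eq_c(t)\le\psi(t)$. Also, $X_c\le2$ unless $c$ is heavy. So (\ref{m3}) gives
\begin{equation}\label{cons}
E[X_c;\ c\text{ heavy}]\le\lambda^3,\qquad E[X_cq_c(t);\ c\text{ heavy}]\le\lambda^3\psi(t),\qquad E[X_cq_c(t)]\le3\psi(t).
\end{equation}
Put $\xi_c=(1-q_c(w(D)))^{-\theta}$, so that $1\le\xi_c\le X_c$. By (\ref{m4}) and the identity $k\varphi(w(k))=w(k)$, for any set $J$ of indices of children,
\begin{equation}\label{prod}
E\Big[e^{2\theta w(D)}\prod_{c\in J}\xi_c\ \Big|\ D\Big]\le\Lambda(D).
\end{equation}
Define
\begin{gather*}
W=e^{2\theta w(D)}\prod_c\xi_c,\qquad N=1_{\{D>\lambda^{-1/2}\}}+\sum_c1_{\{c\text{ heavy}\}},\\
U(t)=2C(1+D)^3\psi(t)+\sum_cq_c(t).
\end{gather*}
By (\ref{rec2}), $\psi(2t)+q_v(2t)\le U(t)$. We claim that
\begin{equation}\label{key}
E[WNU(t)]\le C'K\lambda^3\psi(t).
\end{equation}
To see this, condition on $D$, use $1_{\{D>\lambda^{-1/2}\}}\le\lambda^3D^6$, and expand $NU(t)$. Each term singles out at most two children. For these, replace $\xi_c$ by $X_c$ and use (\ref{cons}). For the remaining children use (\ref{prod}). The result is at most
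$$\lambda^3\psi(t)\Lambda(D)\Big[D^6\big(2C(1+D)^3+3D\big)+2CD(1+D)^3+D+3D^2\Big].$$
The bracket is at most $C'(1+D)^9$, so (\ref{key}) follows from (\ref{hyp}).

If $N=0$, then (\ref{rec1}) with $t=0$ gives
\begin{equation}\label{light}
q_v\le\lambda\exp(2D\sqrt\lambda)\le e^2\lambda\le\sqrt\lambda.
\end{equation}
By (\ref{key}) with $t=0$, $P(N\ge1)\le C'K\lambda^3$. Together these give (\ref{m1}).

Suppose that $v$ is heavy. Then $N\ge1$ by (\ref{light}). Moreover, $Q=q_v/(1-q_v)$ exceeds $\sqrt\lambda$, and (\ref{rec1}) with $t=w(D)$ gives $Q^\theta\le\lambda^\theta W$. Hence
$$X_v=(1+Q)^\theta\le(2Q/\sqrt\lambda)^\theta\le2\lambda^{\theta/2}W.$$
Since $\lambda^{\theta/2}=1/(16C'K)$, it follows from (\ref{key}) that
$$E\big[X_v(\psi(2t)+q_v(2t));\ v\text{ heavy}\big]\le\tfrac18\lambda^3\psi(t)\le\lambda^3\psi(2t).$$
This is (\ref{m3}).

It remains to prove (\ref{m2}). By (\ref{key}), $E[q_v(2t);N\ge1]\le C'K\lambda\varphi(t)$. By (\ref{rec2}), (\ref{light}), and (\ref{m1}) and (\ref{m2}) for the children,
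$$E[q_v(2t);N=0]\le e^2\lambda K\big[C\psi(t)(e^{-t}+9\lambda)+A\varphi(t)\big]\le e^2K(11C+\lambda A)\varphi(t).$$
For small $\lambda$ the two bounds add up to at most $85\,CK\varphi(t)\le A\varphi(2t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Until generation $n$ is reached, the process is the same as on the tree truncated at generation $n$. Apply Lemma \ref{path} to the truncated tree with $t_i=w(D_{x_i})$. A probability is at most its $\theta$th power, so the probability of reaching generation $n$, averaged over $\T$, is at most
$$E\sum_{x_n}\prod_{i=0}^{n-1}(\lambda H_i)^\theta ,$$
where the sum is over generation $n$.

The factor $H_i$ depends only on $D_{x_i}$ and on the subtrees that leave the path at $x_i$. By the branching property and (\ref{prod}), the expectation is therefore at most
$$\big(\lambda^\theta E[D\Lambda(D)]\big)^n\le(\lambda^\theta K)^n\le2^{-n}.$$
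So almost surely the pathogens remain in a finite set of sites, and therefore they die out.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
For $\lambda\le1/3$ we have $w(k)/\log(1/\lambda)\le16g(k)$. When $k\le\lambda^{-3}$, this follows from $\log(2+k)\le4\log(1/\lambda)$. When $u=\lambda^3k>1$, it follows from $w(k)=k^{1/3}u^{-1/12}$ and
$$\log(2+k)\le\log u+4\log(1/\lambda)\le16u^{1/12}\log(1/\lambda).$$
Take $K=2E(1+D)^9$, which is finite. By dominated convergence, the left side of (\ref{hyp}) tends to $K/2$ as $\lambda\to0$. Now apply Theorem \ref{crit}.
\end{proof}

\section{Proofs of Theorem 1.2 and Theorem 2}

Throughout this section,
$$M=\lceil1/\lambda\rceil,\qquad j=\lfloor M/(12\log M)\rfloor,\qquad\ell=5j,\qquad L=M^{4j}\le e^{M/3}.$$

\begin{Theo}\label{surv}
Let $r>0$. There are $C_1,\lambda_*>0$, depending only on $r$, such that the pathogens survive whenever $\lambda\le\lambda_*$ and
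$$P(D\ge C_1\lambda^{-3})\ge\mu^{-(j-1)}.$$
\end{Theo}

The plan is to pass the infection along a chain of vertices of large degree, as in Pemantle (1992) and Huang and Durrett (2020). The extra difficulty is that we cannot discard the rest of the tree, and that one type may tie distant parts of the chain together. We deal with this by a graphical construction in which types are killed from their ends.

Call a vertex a \emph{hub} if it has at least $C_1\lambda^{-3}$ children. Declare the offspring of a hub to be the hubs $j$ generations below it. This defines a Galton--Watson process with mean at least $C_1\lambda^{-3}>1$. The generation sizes of an infinite $\T$ are almost surely unbounded, and the vertices of a generation start such processes independently. So an infinite $\T$ almost surely contains a ray from the root, with vertices labeled $0,1,2,\dots$, on which $h_i=h_0+ij$ is a hub for every $i\ge0$. We may assume that $h_0\ge3\ell$. Fix such a tree and ray.

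On each directed edge place \emph{mutant arrows} at rate $\lambda r$ and \emph{copy arrows} at rate $\lambda(1-r)$. An arrow from an occupied site to a vacant one produces a birth of the corresponding kind. At each vertex off the ray place \emph{marks} at rate $1$. At each vertex of the ray place \emph{left marks} and \emph{right marks}, each at rate $1/2$.

Since a type is connected, it either misses the ray or meets it in an interval. In the first case it dies at a mark at its vertex closest to the root. In the second case it dies at a left mark at the left end of the interval, or at a right mark at the right end. Each type then dies at rate $1$, and different types use different Poisson processes. So this constructs the contact process with mutations.

A \emph{right path} moves forward in time along the ray, may jump from $x$ to $x+1$ at an arrow, and meets no right mark. \emph{Left paths} are defined symmetrically. As long as a type lives, the right and left ends of its interval trace a right path and a left path.

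Let $J_i=[h_i,h_{i+1}]$, and let $Z_i$ be the set of vertices of the ray within distance $2\ell$ of $J_i$, so that $|Z_i|\le22j$. Let $I_n=[nL,(n+2)L]$. Below, $m$ is always an integer, and each time interval $[m,m+1]$ is divided into $8M$ equal \emph{slots}. Let $G(i,n)$ be the event that the following four conditions hold.
\begin{enumerate}
\item[(a)] No left or right path starting in $Z_i\times I_n$ lasts for time $M$ or makes $\ell$ jumps.
\item[(b)] There are at most $M$ marks on $Z_i$ in each interval $[m,m+1]\subset I_n$.
\item[(c)] Let $h\in\{h_i,h_{i+1}\}$ and $[m-M,m+2]\subset I_n$. Let $F$ be any union of $M$ slots of $[m,m+1]$, and let $F'$ be any union of $M$ slots of $[m+1,m+2]$. Then $h$ has a child $y$ off the ray with the following properties. There is no copy arrow between $h$ and $y$, in either direction, during $[m-M,m+2]$. There is no mark at $y$ during $[m,m+2]$. There are mutant arrows from $h$ to $y$ in $F$ and from $y$ to $h$ in $F'$.
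\item[(d)] For some $m\in[nL+M,(n+1)L-3]$, there is no mark on $Z_i$ during $[m,m+3]$, and there are arrows $h_i\to h_i+1\to\dots\to h_{i+1}$ at increasing times in $[m+1,m+2]$.
\end{enumerate}

\begin{Lemma}\label{good}
If $C_1=C_1(r)$ is large enough, then $P(G(i,n))\to1$ as $\lambda\to0$, uniformly in $i$, $n$ and the tree.
\end{Lemma}

\begin{proof}
We count right paths, the left ones being symmetric. After a jump, the expected number of choices for the next jump is $\int_0^\infty\lambda e^{-s/2}ds=2\lambda$. So the expected number of jump sequences of length $\ell$ that start in $Z_i$ during $[nL,(n+3)L]$ is $O(jL(2\lambda)^\ell)$. A path of duration $M$ with fewer than $\ell$ jumps contains a path of duration $M-1$ that starts at an integer time within distance $\ell$ of $Z_i$. The expected number of these from a given starting point is $e^{(\lambda-1/2)(M-1)}=O(e^{-M/2})$. Thus (a) fails with probability $O(jL((4/M)^{5j}+e^{-M/2}))$, which tends to $0$.

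Since $|Z_i|\le M/e^2$ for large $M$, the Poisson tail bound shows that (b) fails with probability at most $2Le^{-M}$.

In (c), the children of $h$ off the ray succeed independently, each with probability at least $e^{-6}(\lambda r/16)^2$. For suitable $C_1$, they all fail with probability at most $e^{-14M}$. There are at most $4L\cdot2^{16M}$ choices of $(h,m,F,F')$, so (c) fails with probability at most $4Le^{-2M}$.

In (d), each $m$ succeeds with probability at least $e^{-66j}(\lambda/2j)^j\ge M^{-3j}$ for large $M$. There are at least $L/4$ disjoint trials, so (d) fails with probability at most $\exp(-M^j/4)$.
\end{proof}

Say that a hub is \emph{active} in $[m,m+1]$ if it is occupied throughout at least $M$ of the slots of this interval. Say that $(i,n)$ is \emph{wet} if $h_i$ is active in $[nL+M,nL+M+1]$ and the type at $h_i$ at time $nL$, if there is one, dies before time $nL+M$.

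\begin{Lemma}\label{wet}
If $(i,n)$ is wet and $G(i,n)$ occurs, then $(i,n+1)$ and $(i+1,n+1)$ are wet.
\end{Lemma}

\begin{proof}
\emph{Step 1. A type that meets $Z_i$ at a time $s\in I_n$ dies before time $s+M$.} Consider the first time in $I_n$ at which the type meets $Z_i$. If one of its ends lies in $Z_i$ at that time, the claim follows from (a). Otherwise that time is $nL$ and the type contains all of $Z_i$. It then contains $h_i$, and the claim follows from wetness.

\emph{Step 2. During $[nL+M,(n+2)L]$, a type that meets $J_i$ can die only at a mark on $Z_i$.} By Step 1, such a type did not meet $Z_i$ at time $nL$, so it first met $Z_i$ at a single vertex. Suppose that it already held other vertices of the ray. Then it entered at an endpoint of $Z_i$, and by (a) it could never reach $J_i$. So its interval began as a single vertex of $Z_i$. By (a) this interval always has length less than $2\ell$. When it meets $J_i$, it is therefore contained in $Z_i$.

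\emph{Step 3. Let $h\in\{h_i,h_{i+1}\}$ and $[m-M,m+2]\subset I_n$. If $h$ is active in $[m,m+1]$, then it is active in $[m+1,m+2]$.} Let $F$ consist of $M$ slots of $[m,m+1]$ throughout which $h$ is occupied. Suppose that $h$ is vacant throughout $M$ slots of $[m+1,m+2]$. Let $F'$ be their union, and take $y$ as in (c).

The sites $h$ and $y$ never share a type during $[m,m+2]$. Indeed, such a type would have crossed the edge between them by a copy arrow before time $m-M$. It would then have occupied $h$ at time $m-M$, and so would be dead by time $m$, by Step 1. Hence during $[m,m+2]$ a pathogen at $y$ can die only at a mark at $y$, and there are no such marks. Now $y$ is occupied just after the arrow in $F$, so $h$ is occupied just after the arrow in $F'$. This is a contradiction.

So fewer than $M$ slots of $[m+1,m+2]$ are entirely vacant. By Step 2 and (b), at most $M$ slots contain a death at $h$. A slot is fully occupied if the preceding slot is not entirely vacant and neither of the two contains a death. Counting the first slot as well, at most $3M$ of the $8M$ slots fail to be fully occupied.

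\emph{Step 4.} By wetness and Step 3, $h_i$ is active in every $[m,m+1]\subset[nL+M,(n+2)L]$. Take $m$ as in (d). By Step 2, no type meeting $J_i$ dies during $[m,m+3]$. So $h_i$ is occupied from time $m+1$ to time $m+3$, and the arrows in (d) ensure that $h_{i+1}$ is occupied throughout $[m+2,m+3]$. By Step 3, $h_{i+1}$ then stays active until time $(n+2)L$. The remaining requirement for wetness at both hubs follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surv}]
The event $G(i,n)$ depends only on the Poisson processes during $[nL,(n+2)L+M]$. Among these, it involves only the part of the ray within distance $3\ell=15j$ of $J_i$, together with the children of $h_i$ and $h_{i+1}$ and the edges leading to them. So these events have a finite range of dependence that does not depend on $\lambda$.

By the theorem of Liggett, Schonmann and Stacey (1997), a finite range field with marginals close enough to $1$ dominates an independent field of any given density less than $1$. Combine this with Lemma \ref{good} and the standard contour bound for oriented percolation. For small $\lambda$, with probability greater than $1-e^{-1}$, there is an infinite path from $(0,0)$, with steps $(i,n)\to(i,n+1)$ or $(i+1,n+1)$, along which all the events $G(i,n)$ occur.

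Let the system be empty until time $M$, and then place a single pathogen at $h_0$. The proof of Lemma \ref{wet} is unaffected, since this just starts a new type at one vertex of the ray. The new type lives for a unit of time with probability $e^{-1}$, and in that case $(0,0)$ is wet. So with positive probability $(0,0)$ is wet and the infinite path exists. By Lemma \ref{wet}, the pathogens are then present at all later times.

Finally, the process started at the root reaches the configuration with a single pathogen at $h_0$ with positive probability, through finitely many mutant births and deaths.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
If $k/(C_1\lambda^{-3})\to1$ as $\lambda\to0$, then $j-1\sim g(k)/(4C_1^{1/3})$. Suppose that $Ee^{cg(D)}=\infty$ for all $c>0$. Since $\sum_ke^{-cg(k)/2}<\infty$, for each $c>0$ there are infinitely many $k$ with $P(D\ge k)\ge e^{-cg(k)}$. Choose $c<(\log\mu)/(4C_1^{1/3})$. For large $k$ of this kind, Theorem \ref{surv} applies with $\lambda=(C_1/k)^{1/3}$. If $\log P(D\ge k)=o(g(k))$, it applies for all small $\lambda$, with $k=\lceil C_1\lambda^{-3}\rceil$.
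\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $K=2\cdot3^9+3$, and take $C_0$ and $\lambda_0$ from Theorem \ref{crit}. For integers $k_1<k_2<\cdots$, finite or infinite in number, put
$$P(D=k_n)=\exp(-k_n^{0.3}),$$
and place the remaining mass at $2$. Take $k_1$ large in terms of $r$. In particular, we require that
\begin{equation}\label{tail}
\sum_{k\ge k_1}(1+k)^9\exp(C_0k^{0.275}-k^{0.3})\le1.
\end{equation}
Then $2\le\mu<\infty$ and $E(1+D)^9\le3^9+1$. Put
$$\lambda_n=(C_1/k_n)^{1/3},\qquad\lambda_n'=k_n^{-1/10},$$
so that $\lambda_n<\lambda_n'\le\lambda_0$. Since $k^{0.3}=o(g(k))$, Theorem \ref{surv} shows that the pathogens survive at every $\lambda_n$.

Now let $\lambda=\lambda_n'$. For $k\ge k_n$ we have $w(k)\le(k/\lambda)^{1/4}\le k^{0.275}$. By (\ref{tail}), these values of $D$ contribute at most $1$ to the left side of (\ref{hyp}). Put $k_0=2$. The smaller values of $D$ contribute at most $2(3^9+1)$, provided that
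\begin{equation}\label{gap}
10\,C_0\,k_{n-1}^{1/3}\le(\log2)\log k_n.
\end{equation}
So the pathogens die out at $\lambda_n'$ whenever (\ref{gap}) holds. It holds for $n=1$ because $k_1$ is large.

For part 1, use the single value $k_1$. For part 2, use all integers $k\ge k_1$ and apply Theorem 1.2. For part 3, let $k_n$ grow so fast that (\ref{gap}) holds and $\lambda_{n+1}'<\lambda_n$ for every $n$.
\end{proof}

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn N. Berger, C. Borgs, J. Chayes and A. Saberi (2005). On the spread of viruses on the internet. In {\it Proceedings of the 16th ACM-SIAM Symposium on Discrete Algorithms}, 301--310.

\mn S. Bhamidi, D. Nam, O. Nguyen and A. Sly (2021). Survival and extinction of epidemics on random graphs with general degree. {\it Ann. Probab.}, {\bf 49}, 244--286.

\mn S. Chatterjee and R. Durrett (2009). Contact processes on random graphs with power law degree distributions have critical value 0. {\it Ann. Probab.}, {\bf 37}, 2332--2356.

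\mn T. Friedrich, A. G\"obel, N. Klodt, M. S. Krejca and M. Pappik (2024). Analysis of the survival time of the SIRS process via expansion. {\it Electron. J. Probab.}, {\bf 29}.

\mn A. Ganesh, L. Massouli\'e and D. Towsley (2005). The effect of network topology on the spread of epidemics. In {\it Proceedings of IEEE INFOCOM 2005}, 1455--1466.

\mn G. Giakkoupis (2011). Tight bounds for rumor spreading in graphs of a given conductance. In {\it Proceedings of STACS 2011}, 57--68.

\mn X. Huang and R. Durrett (2020). The contact process on random graphs and Galton--Watson trees. {\it ALEA}, {\bf 17}, 159--182.

\mn T. M. Liggett, R. B. Schinazi and J. Schweinsberg (2008). A contact process with mutations on a tree. {\it Stochastic Process. Appl.}, {\bf 118}, 319--332. arXiv:math/0612564.

\mn T. M. Liggett, R. H. Schonmann and A. M. Stacey (1997). Domination by product measures. {\it Ann. Probab.}, {\bf 25}, 71--95.

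\mn F. Lopes and A. Rold\'an-Correa (2025). A contact process with stronger mutations on trees. Preprint, arXiv:2509.08112.

\mn M. Mihail, C. Papadimitriou and A. Saberi (2006). On certain connectivity properties of the internet topology. {\it J. Comput. System Sci.}, {\bf 72}, 239--251.

\mn T. Mountford, J.-C. Mourrat, D. Valesin and Q. Yao (2016). Exponential extinction time of the contact process on finite graphs. {\it Stochastic Process. Appl.}, {\bf 126}, 1974--2013.

\mn R. Pemantle (1992). The contact process on trees. {\it Ann. Probab.}, {\bf 20}, 2089--2116.

\mn R. B. Schinazi and J. Schweinsberg (2008). Spatial and non-spatial stochastic models for immune response. {\it Markov Process. Related Fields}, {\bf 14}, 255--276.

\end{document}
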